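# Domain wall mobility in nanowires: exact laws for walls with and without Bloch points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field-driven domain walls in a cylindrical ferromagnetic wire are studied analytically, using the three-dimensional Landau-Lifshitz-Gilbert equation with the full dipolar field. For any wire radius $R$, a wall that translates and rotates rigidly has the velocity $\gamma B\Delta_*/(\alpha+\sigma/\alpha)$, where $\Delta_*$ is a wall width and $0\le\sigma\le1$. The formulas of Slonczewski and Walker, observed in simulations of transverse and vortex walls, are the two end points. The number $\sigma$ is proportional to the square of a gyrotropic constant. This constant is 1 for every smooth wall and $\rho^2/R^2$ for a vortex wall whose Bloch point lies at distance $\rho$ from the axis. For unsteady motion with bounded energy the two formulas become sharp bounds: an upper bound for walls without Bloch points, and a lower bound for vortex walls that keep their circulation. For weak dipolar coupling we prove that both kinds of moving wall exist and obtain the Walker field of the vortex wall.

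---

Cylindrical magnetic nanowires are studied as conduits for domain walls in storage devices, whose speed is limited by the mobility of the wall. Wieser, Nowak and Usadel [1] simulated such wires and found two laws for the velocity $v$ in a field $B$. Transverse walls followed the formula of Slonczewski [2], $v=\gamma B\Delta/(\alpha+1/\alpha)$. Vortex walls followed that of Landau, Lifshitz and Walker [3], $v=\gamma B\Delta/\alpha$. Here $\Delta$ is the wall width and $\alpha$ the damping constant. Both formulas had been derived in one dimension. As a probable reason for the difference, Ref. [1] suggested that each spin of a vortex wall turns within one plane.

Since then the precessing wall has been solved exactly in one dimension [4], and the vortex wall has been treated on thin tubes [5,6]. In three dimensions the second formula follows from Thiele's force balance [7,8], provided the wall is assumed to translate without rotating. The mean velocity is also known to be fixed by the dissipated power [9]. Existence of moving walls has been proved in one dimension [10], and in three dimensions for equations without the precession term [11]. The vortex wall contains a singularity, the Bloch point, and it has recently been argued that a theory with spins of fixed length cannot describe its motion [12]. To our knowledge, neither a criterion that selects the law in three dimensions nor a travelling Bloch-point solution of the full equation has been established. We give both below. Results (A) to (C) hold for every diameter and dipolar strength, and the existence result (D) holds for weak dipolar coupling.

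We use the continuum limit of the spin model of Ref. [1]. The wire is the infinite cylinder $r<R$, with cylindrical coordinates $(r,\varphi,z)$ and cross section $A=\pi R^2$. The unit vector field $\mathbf S$ has the internal energy

$$E=\frac12\int\left(|\nabla\mathbf S|^2+K S_\perp^2\right)+\frac\lambda2\int_{\mathbb R^3}|\mathbf h|^2 .\tag{1}$$

Here $S_\perp^2=1-S_z^2$, and $\mathbf h$ is the curl-free field with $\nabla\cdot(\mathbf h+\mathbf S)=0$, where $\mathbf S=0$ outside the wire. In the notation of Ref. [1], lengths are measured in lattice constants, fields in $J/\mu_s$ and times in $\mu_s/(\gamma J)$. Thus $\gamma=1$, $K=2D_e/J>0$ and $\lambda=4\pi\omega/J\ge0$. Unmarked integrals, the scalar product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|$ refer to the volume of the wire.

The Landau-Lifshitz-Gilbert (LLG) equation and its boundary condition can be written as

$$\mathbf H=\alpha\dot{\mathbf S}+\mathbf S\times\dot{\mathbf S},\qquad \partial_r\mathbf S=0\ \text{ at } r=R,\tag{2}$$

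where $\mathbf H$ is the part of $\nabla^2\mathbf S+KS_z\mathbf e_z+\lambda\mathbf h+B\mathbf e_z$ perpendicular to $\mathbf S$. We consider head-to-head walls, $\mathbf S\to\mp\mathbf e_z$ for $z\to\pm\infty$. The wall position $Z$ is defined through the magnetization, $2AZ=\int(S_z+\operatorname{sgn}z)$.

We call a motion *regular* if $\mathbf S$ is smooth except at finitely many Bloch points $\mathbf X_i(t)$, which move smoothly through the interior. Away from them, $S_\perp$, $\nabla\mathbf S$, $\nabla\nabla\mathbf S$ and $\dot{\mathbf S}$ are to be square integrable. Near each of them, with $s=|\mathbf x-\mathbf X_i|$, we require

$$\mathbf S=O_i\,\frac{\mathbf x-\mathbf X_i}{s}+\mathbf u,\qquad \mathbf u\in H^2,\quad \mathbf u(\mathbf X_i)=0,\tag{3}$$

and that $\dot{\mathbf S}+\dot{\mathbf X}_i\cdot\nabla\mathbf S$ be bounded. All bounds are locally uniform in time. The matrix $O_i$ is orthogonal, so the leading term is the hedgehog known from energy minimizers [13]. Its charge is $q_i=\det O_i$. We write $\rho_i$ for the distance of $\mathbf X_i$ from the axis and $z_i$ for its height. Hardy's inequality gives

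$$\|\mathbf u/s^2\|+\|\nabla\mathbf u/s\|\le C\|\mathbf u\|_{H^2}.\tag{4}$$

The $1/s^2$ divergence of the exchange field of a hedgehog is parallel to the spin. By Eq. (4), $\mathbf H$ is therefore square integrable.

The energy has two continuous symmetries: translation along the wire, and joint rotation of space and spin. Their generators are

$$\mathbf T=-\partial_z\mathbf S,\qquad \mathbf W=\mathbf e_z\times\mathbf S-\partial_\varphi\mathbf S .\tag{5}$$

For any regular family of configurations, whether or not it solves Eq. (2), one has $\dot E=2AB\dot Z-\langle\mathbf H,\dot{\mathbf S}\rangle$. This follows by integration by parts outside spheres of radius $\epsilon$ that move with the Bloch points. Each sphere contributes the flux

$$\oint\left(\partial_s\mathbf S\cdot\dot{\mathbf S}+\tfrac12|\nabla\mathbf S|^2\,\dot{\mathbf X}_i\cdot\mathbf e_s\right),$$

which vanishes for the pure hedgehog. Since $|\dot{\mathbf S}|\le C(1+|\nabla\mathbf S|)$, the remainder is at most $C\oint(|\nabla\mathbf u|/\epsilon+|\nabla\mathbf u|^2)$. By Eq. (4) this tends to zero when averaged over radii between $\epsilon$ and $2\epsilon$.

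The same argument applies to translations and rotations of a fixed configuration, and gives $\langle\mathbf H,\mathbf T\rangle=2AB$ and $\langle\mathbf H,\mathbf W\rangle=0$. Inserting Eq. (2) we obtain three balance laws,

$$\alpha\|\dot{\mathbf S}\|^2=2AB\dot Z-\dot E,\tag{6a}$$

$$\alpha\langle\mathbf T,\dot{\mathbf S}\rangle+\langle\mathbf T,\mathbf S\times\dot{\mathbf S}\rangle=2AB,\tag{6b}$$

$$\alpha\langle\mathbf W,\dot{\mathbf S}\rangle=\Gamma\equiv\langle\mathbf S\times\mathbf W,\dot{\mathbf S}\rangle.\tag{6c}$$

The central step is that $\Gamma$ can be evaluated exactly. Let $F_{\mu\nu}=\mathbf S\cdot(\partial_\mu\mathbf S\times\partial_\nu\mathbf S)$, $\psi=(R^2-r^2)/2$ and $L=\int\psi F_{xy}$. Then

$$\Gamma=2A\dot Z+\dot L+2A\sum_i q_i\left(1-\frac{\rho_i^2}{R^2}\right)\dot z_i,\qquad |L|\le\frac{R^2}{2}E .\tag{7}$$

To prove this, note first that the definition of $\mathbf W$ gives $\Gamma=2A\dot Z-\int F_{\varphi t}$. Next, $F_{\varphi t}=-\partial_x\psi\,F_{yt}-\partial_y\psi\,F_{tx}$. Since $\psi$ vanishes on the surface, $\int F_{\varphi t}=\int\psi\,(\partial_xF_{yt}+\partial_yF_{tx})$. Finally,

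$$\partial_xF_{yt}+\partial_yF_{tx}+\partial_tF_{xy}=-4\pi\sum_iq_i\dot z_i\,\delta(\mathbf x-\mathbf X_i).$$

Where $\mathbf S$ is smooth the left side vanishes, because three vectors tangent to a sphere are linearly dependent. Near a Bloch point we split $\partial_t$ into the comoving derivative and $-\dot{\mathbf X}_i\cdot\nabla$. The first part is bounded and has no flux through a shrinking sphere. The second gives $-\dot z_i$ times the divergence of $(F_{yz},F_{zx},F_{xy})$, whose flux is $4\pi q_i$. This proves the formula for $\Gamma$. The bound on $L$ follows from $|F_{xy}|\le|\nabla\mathbf S|^2/2$.

For smooth fields, $2AZ+L$ is the total angular momentum of Refs. [14,15], and writing $L$ as a moment of the topological density follows Ref. [14]. The weight $\psi$ adapts it to a free surface. The Bloch-point term is the counterpart, for a solid wire, of the winding term found on a thin tube by Lee and Kim [16].

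We first treat rigid motion, $\dot{\mathbf S}=v\mathbf T+\Omega\mathbf W$ with constants $v$ and $\Omega$. The profile determines two lengths and a twist,

$$\Delta=\frac{2A}{\|\mathbf T\|^2},\qquad \Lambda=\frac{\|\mathbf W\|^2}{2A},\qquad \kappa=\frac{\langle\mathbf T,\mathbf W\rangle}{2A}.\tag{8}$$

The first is Thiele's wall width [7], and $\Lambda$ measures the departure from axial symmetry.

**(A)** *For $\alpha>0$, every regular rigid motion obeys*

$$v=\frac{B\,\Delta_*}{\alpha+\sigma/\alpha},\qquad \frac1{\Delta_*}=\frac1\Delta-\frac{\kappa^2}{\Lambda},\qquad \sigma=\frac{g^2\Delta_*}{\Lambda}\in[0,1],\tag{9}$$

*where*

$$g=1+\sum_iq_i\left(1-\frac{\rho_i^2}{R^2}\right).\tag{10}$$

*For an axially symmetric wall, $\mathbf W=0$, this is to be read with $\Delta_*=\Delta$ and $\sigma=0$.*

Equation (7) did not use the equation of motion. Applied to a pure translation it gives $\langle\mathbf S\times\mathbf W,\mathbf T\rangle=2Ag$. Equations (6b) and (6c) then become a pair of Thiele-type equations [7],

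$$\frac{\alpha v}{\Delta}+(\alpha\kappa+g)\,\Omega=B,\qquad \alpha\Lambda\Omega=(g-\alpha\kappa)\,v.\tag{11}$$

Eliminating $\Omega$ yields Eq. (9). If $\mathbf W=0$, then $g=\kappa=0$ and the first equation suffices.

It remains to bound $\sigma$. The field $\mathbf T'=\mathbf T-(\kappa/\Lambda)\mathbf W$ has $\|\mathbf T'\|^2=2A/\Delta_*$. It is not zero, because $\int T'_z=2A$. It also satisfies $\langle\mathbf S\times\mathbf W,\mathbf T'\rangle=2Ag$, so the Cauchy-Schwarz inequality gives $\sigma\le1$. This proves (A).

As in Ref. [1], the widths in Eq. (9) are those of the moving wall. The constant $g$ needs no knowledge of the profile. Every wall without Bloch points has $g=1$, however nonuniform it is across the wire. For the one-dimensional transverse wall, $\kappa=0$ and $\Lambda=\Delta$, so $\sigma=1$ and Slonczewski's formula results. In general, Eq. (11) shows that a smooth wall can move without rotating only if $\kappa=1/\alpha$, which requires the extreme distortion $\Lambda\ge\Delta/\alpha^2$. This extends to three dimensions the known absence of a Walker regime for transverse walls in thin wires [17].

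A head-to-head vortex wall has one Bloch point with $q=-1$, so that $g=\rho^2/R^2$. If this point lies on the axis, then $\sigma=0$ and Walker's formula is exact, whether or not the spins turn in planes. By Eq. (7), the Bloch point then cancels the angular momentum that the reversal would otherwise have to pass to the damping torque. Off the axis the cancellation is incomplete, and $\sigma=(\rho/R)^4\Delta_*/\Lambda$. Since $0\le\sigma\le1$, the reduced mobilities $v/(B\Delta_*)$ of any two rigid walls differ by at most the factor $1+1/\alpha^2$.

We now drop the assumption of rigid motion, so that the wall may oscillate and emit spin waves. Put

$$\eta=\frac{\alpha}{1+\alpha^2},\qquad \ell^2=R^2+\frac1K,\qquad \Delta_M=\frac{\|S_\perp\|^2}{2A}.$$

From Eq. (1) and $\|\mathbf W\|\le\|S_\perp\|+R\|\nabla\mathbf S\|$ we have $1/\Delta\le E/A$ and $\Lambda\le\ell^2E/A$. A bar denotes the average over $[0,t]$, with $t\to\infty$ along any sequence for which the averages converge. We write $\bar v$ for the average of $\dot Z$.

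**(B)** *Let $\alpha,B>0$, and consider a motion that is regular and has bounded $E$ for all $t\ge0$. Then*

$$\eta B\,\bar\Delta\le\bar v\le B\,\bar\Delta_M/\alpha.\tag{12}$$

*If there are no Bloch points, or if they keep fixed distances $\rho_i$ from the axis and bounded distances from $Z$, then*

$$g^2\,\bar v\le\eta B\,\bar\Lambda\le\eta B\,\ell^2\bar E/A.\tag{13}$$

*If the wall keeps its circulation, in the sense that $1\pm S_\varphi\ge\delta>0$ off the axis for a fixed sign and all times, then*

$$\bar v\ge\frac{B}{\alpha\,\overline{\Delta^{-1}}}\ge\frac{AB}{\alpha\bar E}.\tag{14}$$

Since $E$ is bounded, Eq. (6a) gives $\alpha\overline{\|\dot{\mathbf S}\|^2}=2AB\bar v$, the energy relation of Ref. [9]. The upper bound in Eq. (12) follows from this relation and $2A|\dot Z|\le\|S_\perp\|\,\|\dot{\mathbf S}\|$. The lower bound follows from

$$(2AB)^2=\langle\mathbf H,\mathbf T\rangle^2\le(1+\alpha^2)\|\dot{\mathbf S}\|^2\|\mathbf T\|^2 .$$

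For Eq. (13), note that $\mathbf W$ and $\mathbf S\times\mathbf W$ are orthogonal and have equal norms. By Eq. (6c) their scalar products with $\dot{\mathbf S}$ are $\Gamma/\alpha$ and $\Gamma$. Bessel's inequality therefore gives

$$\Gamma^2\le\eta\,\|\mathbf W\|^2\cdot\alpha\|\dot{\mathbf S}\|^2.\tag{15}$$

As $L$ is bounded, Eq. (7) gives $\bar\Gamma=2Ag\bar v$. Averaging the square root of Eq. (15) and applying the Cauchy-Schwarz inequality in time proves Eq. (13).

For Eq. (14) we take the upper sign, the other case being analogous. A Bloch point contains all spin directions, so under the hypothesis it can lie only on the axis. Along any other line parallel to the axis, $\mathbf S$ is smooth and the frame $(\mathbf e_r,\mathbf e_\varphi,\mathbf e_z)$ is constant. The one-form

$$a=\frac{S_z\,dS_r-S_r\,dS_z}{1+S_\varphi}-d(S_rS_z)$$

is a potential for the area form of the unit sphere, and $|a|\le CS_\perp|d\mathbf S|/\delta$. Hence the momentum $P=\int a(\partial_z\mathbf S)$ is bounded in terms of $E$, and

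$$\dot P=\int F_{tz}=-\langle\mathbf T,\mathbf S\times\dot{\mathbf S}\rangle .$$

Averaging Eq. (6b) now gives $\alpha\overline{\langle\mathbf T,\dot{\mathbf S}\rangle}=2AB$. Therefore

$$(2AB)^2\le\alpha^2\,\overline{\|\mathbf T\|^2}\;\overline{\|\dot{\mathbf S}\|^2}=\alpha\,(2A)^2\,\overline{\Delta^{-1}}\,B\bar v ,$$

which completes the proof of (B).

The first inequalities in Eqs. (13) and (14) are sharp. Equality holds for the precessing wall at $\lambda=0$ and for the travelling vortex walls constructed below. At comparable energies and weak damping, a vortex wall that keeps its circulation is thus faster than any smooth wall by a factor of order $1/\alpha^2$. For the vortex wall it is enough that the spins avoid one direction. They need not stay in a plane. Conversely, a smooth wall of bounded energy can reach the Walker scaling only by ceasing to be smooth. Conversions between the two wall types under a field have been observed [18].

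For smooth walls even the bound on the energy can be dropped. Let $E_0=E(0)$.

**(C)** *Consider a regular motion without Bloch points. If $\alpha>0$ and $0<BR^2\le1$, then*

$$|Z(t)-Z(0)|\le\frac{9E_0}{AB}\qquad\text{for}\quad t\le t_*=\frac1{\eta\,\ell^2B^2}.\tag{16}$$

*If $\alpha=0$ and $0\le BR^2<2$, then for as long as the motion remains regular and free of Bloch points,*

$$|Z(t)-Z(0)|\le\frac{E_0}{\pi(2-BR^2)}.\tag{17}$$

Let $M=2AZ+L$ and $G=E+BL$, with $G_0=G(0)$. By Eqs. (6a) and (7), $\dot M=\Gamma$ and $\dot G=B\dot M-\alpha\|\dot{\mathbf S}\|^2$. For $\alpha=0$ both $M$ and $G$ are constant. With $\beta=BR^2/2$, the bound on $L$ gives $E\le E_0(1+\beta)/(1-\beta)$. Inserting this in $2A|Z(t)-Z(0)|\le|L(t)|+|L(0)|$ proves Eq. (17).

For $\alpha>0$ and $BR^2\le1$ we have $E/2\le G\le3E/2$. Equation (15) then gives

$$\dot M^2\le4\eta\ell^2G\,(B\dot M-\dot G).$$

Maximizing $\dot G$ over $\dot M$ yields $\dot G\le G/t_*$. For $t\le t_*$ it follows that $G\le eG_0$ and $4\eta\ell^2\int_0^tG\,dt'<7G_0/B^2$. By the Cauchy-Schwarz inequality in time, $y=B|M(t)-M(0)|/G_0$ obeys $y^2\le7(y+1)$, so $y<7.9$. Moreover, $|L(t)-L(0)|\le(1+e)G_0/B$. Adding the two bounds and using $G_0\le3E_0/2$ proves Eq. (16).

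The mean velocity over the time $t_*$ is thus at most $9\eta B\ell^2E_0/A$, which again vanishes linearly with $\alpha$. Reference [1] found that an undamped vortex wall keeps moving by emitting spin waves, at parameters that correspond to $BR^2=1.6$. By Eq. (17), no wall without a Bloch point can do so at this field in the continuum model.

We now show that Eq. (2) does have rigid solutions of both kinds.

**(D)** *Fix $R,K,\alpha>0$ and let $\lambda>0$ be sufficiently small. For all sufficiently small $B$ there is a regular rigid motion without Bloch points, and it has $\sigma=1-O(\lambda^2)$. There is also a closed loop of regular, axially symmetric travelling waves with exactly one Bloch point. They are labelled by an angle $\Phi$ and satisfy*

$$v=\frac{\lambda}{2A}U'(\Phi)+O(\lambda^2),\qquad B=\frac{\alpha v}{\Delta},\tag{18}$$

*where $U=U_0+U_1\cos\Phi+U_2\cos^2\Phi$, with $U_2>0$, is the magnetostatic energy defined below.*

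As in Refs. [10,11], we continue a static wall $\mathbf S_0$ at $\lambda=B=0$ by the implicit function theorem. We write $\mathbf S=(\mathbf S_0+\mathbf u)/|\mathbf S_0+\mathbf u|$, with $\mathbf u\perp\mathbf S_0$ and $\partial_r\mathbf u=0$ on the surface. We insert $\dot{\mathbf S}=v\mathbf T+\Omega\mathbf W$ in Eq. (2) and project onto the plane perpendicular to $\mathbf S_0$. Nothing is lost in the projection, since $\mathbf S\cdot\mathbf S_0>0$.

The stray field is a bounded affine map in $L^2$. Indeed, $-\mathbf h$ is the orthogonal projection of $\mathbf S$ onto gradients, and the field of an abrupt wall is that of a charged disk, which is square integrable. We denote the linearization of $\mathbf H$ at $\lambda=B=0$ by $-\mathcal L\mathbf u$. A subscript 0 on a field refers to $\mathbf S_0$.

For the transverse wall, $\mathbf S_0=(\operatorname{sech}\sqrt Kz,\,0,\,-\tanh\sqrt Kz)$, and the equation defines a smooth map from $H^2$ to $L^2$. On both components of $\mathbf u$,

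$$\mathcal L=-\nabla^2+K-2K\operatorname{sech}^2\sqrt Kz .$$

Separation of variables shows that zero is an isolated eigenvalue, with eigenspace spanned by $\mathbf T_0$ and $\mathbf W_0$. We take $\mathbf u$ orthogonal to this space and regard $(\mathbf u,v,\Omega)$ as the unknowns. On the eigenspace the derivative reduces to the system (11) with $g=1$, $\kappa=0$ and $\Lambda=\Delta$. Its determinant is $1+\alpha^2$. A solution therefore exists and depends smoothly on small $\lambda$ and $B$ of either sign. It is smooth in space by elliptic regularity.

At $\lambda=0$ this is the solution of Ref. [4], with $\mathbf u=0$ and $\sigma=1$. The inequality $\sigma\le1$ holds for either sign of $\lambda$, so the term of $\sigma$ linear in $\lambda$ vanishes. This accounts for the observation of Ref. [1] that Slonczewski's formula stays accurate at weak coupling once the actual width is used.

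For the vortex wall we first construct the static profile $\mathbf S_0=\sin\Theta\,\mathbf e_r-\cos\Theta\,\mathbf e_z$. A wall of this form, without anisotropy, was studied by Kühn [11]. We need precise control of its singularity. The function $\Theta(r,z)$ must solve

$$\nabla^2\Theta=V\sin\Theta\cos\Theta,\qquad V=K+1/r^2,\tag{19}$$

with $\partial_r\Theta=0$ at $r=R$. We solve this for $z>0$ with $\Theta(r,0)=\pi/2$, and continue by $\Theta(r,-z)=\pi-\Theta(r,z)$. In terms of $\chi=\ln\tan(\Theta/2)$, Eq. (19) reads

$$\nabla^2\chi+\cos\Theta\,(|\nabla\chi|^2-V)=0 .$$

Let $s=|\mathbf x|$ and let $\vartheta$ be the polar angle. The function $\chi_+=\ln\tan(\vartheta/2)$ is harmonic, with $\partial_r\chi_+=z/(rs)\ge0$ and $\partial_z\chi_+=-1/s$. Hence $|\nabla\chi_+|^2=1/r^2$, and $\chi_+$ is a supersolution. A subsolution is

$$\chi_-=\chi_+-kz-\frac{r^2\xi}{2R^2},\qquad \xi=\frac{z}{\sqrt{R^2+z^2}},\qquad k^2=K+\frac4{R^2}.$$

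To check this, note that $\partial_r\chi_-=0$ at $r=R$. Since $\xi''\le0$ and $\xi\le\cos\vartheta\le\cos\Theta_-$, we have $\nabla^2\chi_-\ge-2\cos\Theta_-/R^2$. Since $\xi'\ge0$ and $\xi\le1$, we have $|\nabla\chi_-|^2\ge1/r^2+k^2-2/R^2$. Together these give the required inequality.

Both barriers have finite energy, equal $\pi/2$ at $z=0$, and decrease with $z$. We minimize $\int(|\nabla\Theta|^2+V\sin^2\Theta)$ over $\Theta_-\le\Theta\le\vartheta$. A minimizer between a subsolution and a supersolution solves the equation and the natural boundary condition [19]. Decreasing rearrangement in $z$ preserves the constraint and does not raise the energy [20], so we may assume $\partial_z\Theta\le0$. The strong maximum principle then gives $\partial_z\Theta<0$ for $r>0$.

The barriers imply $\sin\Theta\le r/s$, and $|\Theta-\vartheta|\le Cs\sin\vartheta$ near the origin. Thus $\mathbf S_0$ is continuous away from the origin. It is a weak solution across the axis, which has zero capacity. Weak solutions of this system with small oscillation are smooth, with uniform estimates [21].

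Now rescale a shell of radius $s$ to unit size and compare $\mathbf S_0$ with the hedgehog $\mathbf n=(x,y,-z)/s$. The two fields differ by $O(s)$ and solve the same equation up to terms $O(s^2)$. Schauder estimates give

$$|\nabla^j(\mathbf S_0-\mathbf n)|\le Cs^{1-j},\qquad j=0,1,2.\tag{20}$$

Hence $\mathbf S_0$ has the form (3) with $q=-1$. Far from the origin, the finite energy and the same regularity estimates give the required square integrability.

Let $Y$ be the space of axially symmetric, square integrable fields perpendicular to $\mathbf S_0$. Let $X\subset Y$ consist of the $H^2$ fields that obey the boundary condition and have $\mathbf u(0)=0$. The last condition fixes the position and the orientation of the Bloch point. With $\mathbf w=\mathbf S-\mathbf S_0$, the perpendicular exchange field $\nabla^2\mathbf S+|\nabla\mathbf S|^2\mathbf S$ differs from that of $\mathbf S_0$ by

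$$\nabla^2\mathbf w+|\nabla\mathbf S_0|^2\mathbf w+\left(2\nabla\mathbf S_0\cdot\nabla\mathbf w+|\nabla\mathbf w|^2\right)\mathbf S .$$

By Eq. (4) and the embeddings of $H^2$ in $L^\infty$ and $W^{1,4}$, the equation defines a smooth map from a neighborhood of zero in $X$ to $Y$.

In components, $\mathbf u=u_1\,\partial\mathbf S_0/\partial\Theta+u_2\,\mathbf e_\varphi$, the operator $\mathcal L$ is diagonal:

$$L_1=-\nabla^2+V\cos2\Theta,\qquad L_2=-\nabla^2+V\cos^2\Theta-|\nabla\Theta|^2.\tag{21}$$

We claim that $\mathcal L:X\to Y$ is injective, and that its range is the orthogonal complement of $\mathbf T_0$ and $\mathbf N_0=\mathbf e_z\times\mathbf S_0$.

For injectivity we use the positive solutions $\zeta_1=-\partial_z\Theta$ and $\zeta_2=\sin\Theta$ of $L_j\zeta_j=0$, which obey the boundary condition. For $f$ with compact support away from the axis,

$$\langle f,L_jf\rangle=\int\zeta_j^2\,|\nabla(f/\zeta_j)|^2 .$$

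Such $f$ are dense in the norm given by $\int(|\nabla f|^2+Vf^2)$. This norm is finite for the components of any $\mathbf u\in X$, and the left side is continuous in it. By Fatou's lemma, $L_ju_j=0$ forces $u_j$ to be a multiple of $\zeta_j$. Neither $\zeta_j$ tends to zero at the origin, so $\mathbf u=0$.

To find the range we compute the index. By Eq. (20) and the barriers, both $L_j$ agree near the origin with

$$-\nabla^2+\frac1{s^2}\left(\frac1{\sin^2\vartheta}-2\right)$$

up to a potential $O(1/s)$, which is a compact perturbation. The separated solutions of this operator are $s^\nu P_l^1(\cos\vartheta)$, with $l\ge1$ and $\nu(\nu+1)=l(l+1)-2$. The exponents $\nu$ are real, and the only ones in $[-2,1]$ are $0$ and $-1$. For $z\to\pm\infty$, $\mathcal L$ tends to the invertible operator $-\nabla^2+K$ acting on transverse vector fields.

Define $X_b$ and $Y_b$ like $X$ and $Y$, but with the conditions $s^{b+j-2}\nabla^j\mathbf u\in L^2$ for $j=0,1,2$ and $s^b\mathbf f\in L^2$ near the origin. By Eq. (4), $X_0=X$. The theory of elliptic systems with conical points and cylindrical ends [22] provides three facts:

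1. $\mathcal L:X_b\to Y_b$ is Fredholm whenever $1/2-b$ is not an exponent.
2. As $b$ decreases, the index drops by the number of exponents that $1/2-b$ crosses, counted with multiplicity.
3. For a symmetric operator, the indices at $b$ and $2-b$ are opposite.

The index therefore vanishes at $b=1$. Between $b=1$ and $b=0$ only $\nu=0$ is crossed, once for each component, so the index on $X$ is $-2$. The fields $\mathbf T_0$ and $\mathbf N_0$ lie in $Y$ and solve $\mathcal L\mathbf u=0$. They are orthogonal to the range, because fields vanishing near the origin are dense in $X$. Together with injectivity, this proves the claim.

Let $Q_\Phi$ rotate all spins by $\Phi$ about $\mathbf e_z$ without moving them. This preserves axial symmetry, and it is a symmetry of Eq. (2) when $\lambda=0$. We look for a travelling wave with profile $Q_\Phi(\mathbf S_0+\mathbf u)/|\mathbf S_0+\mathbf u|$. The unknowns are $(\mathbf u,v,B)$ and the parameters are $(\lambda,\Phi)$. At $\lambda=0$ the unknowns $(0,0,0)$ solve the equation. After undoing $Q_\Phi$, the derivative there is

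$$(\mathbf u,v,B)\mapsto-\mathcal L\mathbf u+B\,\mathbf S_0\times\mathbf N_0-v\,(\alpha\mathbf T_0+\mathbf S_0\times\mathbf T_0).$$

Since $\langle\mathbf S_0\times\mathbf N_0,\mathbf T_0\rangle=2A$ and $\langle\mathbf N_0,\mathbf T_0\rangle=0$, its scalar products with $\mathbf N_0$ and $\mathbf T_0$ are $2Av$ and $2A(B-\alpha v/\Delta)$. These determine $v$ and $B$, and the claim then determines $\mathbf u$. The derivative is thus an isomorphism.

The implicit function theorem gives a locally unique solution for small $\lambda$, uniformly in $\Phi$ and periodic in $\Phi$. It is smooth away from the origin by elliptic regularity and has the form (3) there. It is therefore a regular motion, and (A) gives $B=\alpha v/\Delta$ exactly.

Finally, let $U(\Phi)=\frac12\int_{\mathbb R^3}|\mathbf h|^2$ be evaluated for $Q_\Phi\mathbf S_0$. The scalar product of the dipolar term with $\mathbf N_0$ is $-\lambda U'(\Phi)$ to first order, which gives Eq. (18). The azimuthal part of $Q_\Phi\mathbf S_0$ carries no magnetic charge, and its radial part is proportional to $\cos\Phi$. Hence $U$ is quadratic in $\cos\Phi$. The coefficient $U_2$ is the magnetostatic energy of $\sin\Theta\,\mathbf e_r$, which is positive because this field has a surface charge. This proves (D).

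Since $U'$ takes both signs, $B(\Phi)$ covers every field between zero and its maximum. This maximum is the Walker field of the branch,

$$B_W=\frac{\alpha\lambda}{2A\Delta}\,\max_\Phi\left|\sin\Phi\,(U_1+2U_2\cos\Phi)\right|+O(\lambda^2).\tag{22}$$

The effective hard-axis anisotropy invoked in Ref. [1] is thus identified, to leading order, with the dipolar energy $\lambda U_2$. A nonzero $U_1$ distinguishes the two senses of circulation, an effect known from tubes [6]. The solutions also show that the continuum equation with fixed spin length has Bloch points that move in arbitrarily weak fields. This is compatible with the pinning found on a numerical mesh [12], which breaks translation symmetry.

To conclude, the two mobility laws found numerically in Ref. [1] are the end points of one exact three-dimensional formula, Eq. (9). The choice between them is governed by angular momentum. A smooth wall must pass the angular momentum of the reversal to the damping torque, which limits its velocity to order $\alpha B$ even if it oscillates or radiates. A Bloch point on the axis removes this constraint, and a wall that keeps its circulation then moves at least as fast as Walker's formula predicts. These results concern the continuum model and motions in which no Bloch points are created or destroyed, so lattice pinning is not included. Existence has been proved only for weak dipolar coupling and for a Bloch point on the axis. We make no claim about the stability of these solutions, and their continuation to the strong coupling at which vortex walls become energetically favorable remains open.
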